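\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\hgt}{ht}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{Finite groups of prime exponent whose Engel length is superlinear in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e(p)$ be the least $n$ such that all finite groups of prime exponent $p$ are $n$-Engel. Although the associated Lie rings of these groups are $(p-1)$-Engel, it is proved that $e(p)$ has no linear bound: $e(p)>\frac p6\log_2\frac p2$. It is also proved that an automorphism of order $p$ of a finite group of exponent $p$ and class $c$ is $n$-Engel for all $n>p-1+\frac p2\log_2c$. The examples show that this bound is sharp up to an additive term $c^2$ when $c$ is a power of $2$ and $p>10c^3$. As a further consequence, the largest Engel length of the adjoint group of a nil algebra of index $n$ in characteristic $0$ has order of magnitude $n\log n$.
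\end{abstract}

\section{Introduction}

Much of what is known about finite groups of prime exponent $p$ rests on the classical fact that their associated Lie rings satisfy the $(p-1)$-Engel identity; see \cite{kos,vl}. Kostrikin \cite{kos} used this identity to prove that there is a largest finite $2$-generator group $R(2,p)$ of exponent $p$. It follows that all finite groups of exponent $p$ satisfy a common Engel law $[y,{}_nx]=1$. Here $[y,{}_0x]=y$ and $[y,{}_{n+1}x]=[[y,{}_nx],x]$, where $[y,x]=y^{-1}y^x$. We call the least $n$ for which this law holds in a group its \emph{Engel length}, and denote by $e(p)$ the Engel length of $R(2,p)$.

A natural question is whether the Lie ring identity has a counterpart of comparable length in the groups themselves, that is, whether $e(p)\le Cp$ for an absolute constant $C$. If $y$ lies in an abelian normal subgroup, then $[y,{}_{p-1}x]=1$. We have $e(2)=1$ and $e(3)=2$, and metabelian groups of exponent $p$ have class at most $p$ by a theorem of Meier-Wunderli \cite{mw}. The groups $R(2,5)$ and $R(2,7)$ were computed by Havas, Wall, and Wamsley \cite{hww} and by O'Brien and Vaughan-Lee \cite{ovl}; they have class $12$ and $28$. To our knowledge, no lower bound for $e(p)$ growing faster than linearly has been obtained. We answer the question in the negative.

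\begin{theorem}\label{t-main}
For every prime $p$ we have $e(p)>\frac p6\log_2\frac p2$.
\end{theorem}

The logarithm comes from the following general fact about $p$-automorphisms.

\begin{theorem}\label{t-up}
Suppose that a finite group $P$ of exponent $p$ and class $c$ admits an automorphism $\varphi$ such that $\varphi^q=1$, where $q$ is a power of $p$. Then $[y,{}_n\varphi]=1$ for all $y\in P$ and all $n>q-1+\frac q2\log_2c$.
\end{theorem}

For $q=p$ this estimate remains nearly sharp even if the whole semidirect product $P\langle\varphi\rangle$ is required to have exponent $p$. Theorem~\ref{t-main} is derived from the following precise form of this assertion.

\begin{theorem}\label{t-low}
Let $N=2^s$, where $s\ge1$, and let $p>10N^3$ be a prime. There is a finite group $\langle x,y\rangle$ of exponent $p$ in which the normal closure of $y$ has class at most $N$ and $[y,{}_nx]\ne1$ for all $n\le p-1+\frac{sp}2-N^2$.
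\end{theorem}

Both theorems are proved by expanding an Engel commutator as a sum over rooted trees. The upper bound is then an entropy inequality. For the lower bound we use triangular matrices over a truncated polynomial ring. Close to the extremal value of $n$ only one tree contributes, and this gives enough relations to show that the corner entry of the commutator is not annihilated by the Vandermonde determinant of the eigenvalues of $x$. Factoring out the annihilator of this determinant produces a group of exponent $p$.

The same question arises for associative algebras. Gupta and Levin \cite{gl} proved that if a ring is Lie nilpotent of class $c$, then its group of units has class at most $c$. Engel identities also pass from an algebra to its adjoint group, with some change of length; see Shalev \cite{sh} and Riley and Wilson \cite{rw}. Deryabina and Krasilnikov \cite{dk} showed that a change is necessary, by constructing a $5$-Engel algebra whose group of units is not $5$-Engel. Our examples lift to characteristic $0$, where they give the correct order of growth for nil algebras.

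\begin{theorem}\label{t-nil}
Let $f(n)$ be the largest Engel length of the groups $1+A$, where $A$ is an associative algebra over a given field of characteristic $0$ satisfying the identity $a^n=0$. Then for $n\ge160$
$$
\frac n{12}\log_2\frac n4<f(n)\le(2n-1)\lceil2\log_2n\rceil .
$$
\end{theorem}

Such algebras are $(2n-1)$-Engel as Lie algebras. Thus the Engel length of an adjoint group has no linear bound in terms of that of the algebra.

It should be said that the order of growth of $e(p)$ itself is not determined here. The upper bound given by Theorem~\ref{t-up} involves the class of $R(2,p)$.

\section{Expansion of Engel commutators}\label{s-exp}

In this section $A$ is an associative algebra with $1$ over a field of characteristic $p$, and $\varphi$ is an automorphism of $A$ with $\varphi^q=1$, where $q$ is a power of $p$. We put $\delta a=a^\varphi-a$. Then $\delta^q=0$ and
$$
\delta(ab)=(\delta a)b+a(\delta b)+(\delta a)(\delta b).
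$$
By induction,
\begin{equation}\label{leib}
\delta^h(ab)=\sum_{i+j=h}\binom hi(\delta^ia)(\delta^jb)+\cdots,
\end{equation}
where the dots denote a linear combination of the $(\delta^ia)(\delta^jb)$ with $i+j>h$.

\begin{definition}
The \emph{height} $\hgt a$ of a non-zero element $a\in A$ is the largest $h$ such that $\delta^ha\ne0$. We set $\hgt0=-\infty$.
\end{definition}

By the above,
\begin{equation}\label{ht}
\hgt a\le q-1,\qquad \hgt\delta a\le\hgt a-1,\qquad \hgt ab\le\hgt a+\hgt b.
\end{equation}

Let $y=1+u$, where $u$ belongs to a nilpotent $\varphi$-invariant subalgebra. If $[y,{}_n\varphi]=1+v$, then
\begin{equation}\label{rec}
[y,{}_{n+1}\varphi]=1+(1+v)^{-1}\delta v=1+\sum_{k\ge1}(-1)^{k-1}v^{k-1}\,\delta v .
\end{equation}
The result of iterating this formula is recorded by trees.

\begin{definition}
By a \emph{tree} we mean a finite rooted tree in which every vertex $\nu$ other than a leaf has $k(\nu)\ge2$ linearly ordered children. Such vertices are called \emph{nodes}, and the root is denoted by $o$. An \emph{$n$-timing} of a tree is a function $\tau$ from its vertices to $\{0,1,\dots,n\}$ that vanishes on the leaves and strictly increases from child to parent.
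\end{definition}

Consider a tree with an $n$-timing, and attach elements $u_1,\dots,u_N\in A$ to its leaves in their natural order. We define elements $v_\nu$ as follows. For the $i$th leaf, $v_\nu=u_i$. For a node $\nu$ with children $\nu_1,\dots,\nu_k$ we put $t_i=\tau(\nu)-\tau(\nu_i)-1$ and
\begin{equation}\label{node}
v_\nu=(-1)^{k-1}(\delta^{t_1}v_{\nu_1})\cdots(\delta^{t_{k-1}}v_{\nu_{k-1}})(\delta^{t_k+1}v_{\nu_k}).
\end{equation}
The multilinear expression $T(u_1,\dots,u_N)=\delta^{n-\tau(o)}v_o$ is called an \emph{$n$-term of weight $N$}.

\begin{lemma}\label{l-exp}
The element $[y,{}_n\varphi]-1$ is the sum of the $n$-terms $T(u,\dots,u)$ over all trees and all their $n$-timings.
\end{lemma}

\begin{proof}
For $n=0$ the only term is $u$. In the induction step, the summand $k=1$ of \eqref{rec} gives the $(n+1)$-terms with $\tau(o)\le n$. A summand with $k\ge2$ gives those with $\tau(o)=n+1$ and $k(o)=k$.
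\end{proof}

\begin{notation}
We put $w(o)=1$, and $w(\nu')=w(\nu)/k(\nu)$ for each child $\nu'$ of $\nu$. Thus $w(\nu)$ is the sum of the values of $w$ on the leaves below $\nu$. Let $w_i$ be the value on the $i$th leaf, and let
$$
\sigma=\sum_{\text{nodes }\nu}w(\nu)\Bigl(1-\frac1{k(\nu)}\Bigr).
$$
For a non-zero term we also put $d(\nu)=\tau(\nu)+\hgt v_\nu$.
\end{notation}

\begin{proposition}\label{p-d}
Suppose that an $n$-term $T(u_1,\dots,u_N)$ is non-zero. Then for every node $\nu$ with children $\nu_1,\dots,\nu_k$,
\begin{align}
d(\nu)&\le\tau(\nu)+q-1,\label{da}\\
d(\nu)&\le\sum_id(\nu_i)-(k-1)(\tau(\nu)-1),\label{db}\\
d(\nu)&\le\frac1k\sum_id(\nu_i)+\Bigl(1-\frac1k\Bigr)q.\label{dc}
\end{align}
Moreover,
\begin{equation}\label{dd}
n\le d(o)\le\sum_iw_i\hgt u_i+q\sigma\le q-1+q\sigma .
\end{equation}
If $n=\sum w_i\hgt u_i+q\sigma$, then \eqref{da}--\eqref{dc} are equalities at every node.
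\end{proposition}

\begin{proof}
The first two inequalities follow from \eqref{ht} and \eqref{node}. Adding $k-1$ times \eqref{da} to \eqref{db} and dividing by $k$ gives \eqref{dc}. We have $n\le d(o)$ because $\delta^{n-\tau(o)}v_o\ne0$. The middle inequality in \eqref{dd} is the sum of the inequalities \eqref{dc} multiplied by the positive numbers $w(\nu)$. This also proves the last assertion.
\end{proof}

We estimate $\sigma$ by means of the standard entropy inequality. A tree is called \emph{complete binary} if every node has two children and all leaves are at the same distance from the root.

\begin{lemma}\label{l-ent}
For a tree with $N$ leaves, $\sigma\le\frac12\log_2N$. If $N=2^s$ and the tree is not complete binary, then $\sigma\le\frac s2-\frac1{10N}$.
\end{lemma}

\begin{proof}
Put $\psi(t)=t\ln t-t+1$ and $g(k)=\frac12\log_2k-1+\frac1k$. Since $\sum w_i=1$ and $-\sum w_i\log_2w_i=\sum_\nu w(\nu)\log_2k(\nu)$, we have
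$$
\frac12\log_2N-\sigma=\frac1{2N\ln2}\sum_i\psi(Nw_i)+\sum_{\text{nodes }\nu}w(\nu)g(k(\nu)).
$$
Here $\psi\ge0$, $g(2)=0$, and $g(k)>1/8$ for $k\ge3$. This proves the first assertion.

If some $w_i\le1/(2N)$, then the right-hand side is at least $\psi(1/2)/(2N\ln2)>1/(10N)$. So let all $w_i>1/(2N)$. A node with at least three children then contributes more than $3/(16N)$. If there is no such node, then the $w_i$ are powers of $2$, so that $w_i\ge1/N$ for all $i$. Hence all the $w_i$ equal $1/N$, and the tree is complete binary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-up}]
Let $A=\mathbb F_pP$, let $J$ be the augmentation ideal, and let $u=y-1$. Since $n>q-1+\frac q2\log_2c$, all $n$-terms of weight at most $c$ vanish by \eqref{dd} and Lemma~\ref{l-ent}. Hence $[y,{}_n\varphi]\in1+J^{c+1}$ by Lemma~\ref{l-exp}. For a group of exponent $p$, Jennings' theorem \cite{jen} gives $P\cap(1+J^{c+1})=\gamma_{c+1}(P)=1$.
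\end{proof}

\section{Groups of prime exponent}\label{s-gr}

Throughout this section $N=2^s\ge2$ and $p>10N^3$. We fix the integers
\begin{equation}\label{n}
j=N^2-s,\qquad n=p-1+\frac{s(p-1)}2-j .
\end{equation}
Then $n=p-1+sp/2-\kappa$, where $\kappa=N^2-s/2$ satisfies $\kappa N<p/10$.

Let $K$ be a finite field of characteristic $p$ containing a primitive $N$th root of unity $\zeta$, and let
$$
R=K[a_1,\dots,a_N]/(a_1^p,\dots,a_N^p).
$$
We put $b_0=1$ and $b_i=(1+a_1)\cdots(1+a_i)$. Let $A$ be the algebra of upper triangular matrices over $R$ with rows and columns numbered $0,\dots,N$. Denoting matrix units by $E_{ik}$, we set $e_i=E_{i-1,i}$ and
$$
x=\operatorname{diag}(b_0,\dots,b_N),\qquad y=1+e_1+\dots+e_N .
$$
Since $x^p=1$, the results of \S\,\ref{s-exp} apply with $q=p$ to conjugation by $x$.

For an interval $I=\{i+1,\dots,k\}$, where $0\le i<k\le N$, we put
$$
e_I=E_{ik},\qquad z_I=b_i^{-1}b_k-1=\prod_{l\in I}(1+a_l)-1 .
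$$
The map $\delta$ is $R$-linear and $\delta e_I=z_Ie_I$. The product $\Delta=\prod_Iz_I$ over all intervals is equal, up to a unit, to the Vandermonde determinant of $b_0,\dots,b_N$.

\begin{proposition}\label{p-key}
Let $f\in R$ be the $(0,N)$-entry of $[y,{}_nx]$. Then $\Delta f\ne0$.
\end{proposition}

The proof consists of four lemmas. A term $T(e_{i_1},\dots,e_{i_M})$ is a multiple of $e_{i_1}\cdots e_{i_M}$. Hence by Lemma~\ref{l-exp} and multilinearity, $fE_{0N}$ is the sum of all $n$-terms $T(e_1,\dots,e_N)$ of weight $N$. In the complete binary tree we identify a vertex with the interval formed by the leaves below it, and say that it has \emph{level} $l$ if there are $2^l$ such leaves. The left and right children of $\nu$ are denoted by $\nu'$ and $\nu''$.

\begin{lemma}\label{l-loc}
If an $n$-term $T(e_1,\dots,e_N)$ is non-zero, then its tree is complete binary, and $|\tau(\nu)-lp/2|<p/10$ for every vertex $\nu$ of level $l$.
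\end{lemma}

\begin{proof}
For any other tree, \eqref{dd} and Lemma~\ref{l-ent} would give $\kappa\ge p/(10N)$, a contradiction.

For $\nu$ of level $l$ put $\varepsilon(\nu)=p-1+lp/2-d(\nu)$. This number is non-negative on the leaves, and $2\varepsilon(\nu)\ge\varepsilon(\nu')+\varepsilon(\nu'')$ by \eqref{dc}. Also $\varepsilon(o)\le\kappa$, since $d(o)\ge n$. Therefore $0\le\varepsilon(\nu)\le\kappa N<p/10$ for all $\nu$. For a node, \eqref{da} gives $\tau(\nu)\ge lp/2-\varepsilon(\nu)$, while \eqref{db} gives
$$
\tau(\nu)\le d(\nu')+d(\nu'')+1-d(\nu)\le lp/2+\varepsilon(\nu).
$$
For a leaf there is nothing to prove.
\end{proof}

Thus $f=\sum_\tau W(\tau)$, where $\tau$ runs over the $n$-timings of the complete binary tree and
\begin{equation}\label{W}
W(\tau)=(-1)^{N-1}z_o^{\,n-\tau(o)}\prod_{\text{nodes }\nu}z_{\nu'}^{\,\tau(\nu)-\tau(\nu')-1}\,z_{\nu''}^{\,\tau(\nu)-\tau(\nu'')} .
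\end{equation}
For every node $\nu$ we have $1+z_\nu=(1+z_{\nu'})(1+z_{\nu''})$, and we put
\begin{equation}\label{rho}
\rho_\nu=z_\nu-z_{\nu'}z_{\nu''}=z_{\nu'}+z_{\nu''} .
\end{equation}

\begin{lemma}\label{l-rho}
We have $\rho_\nu f=0$ for every node $\nu$.
\end{lemma}

\begin{proof}
Fix the values of a timing at all vertices other than $\nu$. The admissible values $t=\tau(\nu)$ form an interval $\alpha\le t\le\beta$; let $W_t$ be the corresponding summands \eqref{W}. Increasing $t$ by $1$ lowers the exponent of $z_\nu$ by $1$ and raises those of $z_{\nu'}$ and $z_{\nu''}$ by $1$. Hence $z_\nu W_{t+1}=z_{\nu'}z_{\nu''}W_t$, and
$$
\rho_\nu\sum_{t=\alpha}^{\beta}W_t=z_\nu W_\alpha-z_{\nu'}z_{\nu''}W_\beta .
$$
For $t=\alpha$ and for $t=\beta$, either two adjacent vertices have times differing by $1$, or $\tau(o)=n$. But by Lemma~\ref{l-loc}, in a non-zero term the times of adjacent vertices differ by more than $3p/10>1$, and $\tau(o)<sp/2+p/10<n$. Therefore $W_\alpha=W_\beta=0$.
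\end{proof}

\begin{lemma}\label{l-nz}
We have $(a_1\cdots a_N)^jf\ne0$.
\end{lemma}

\begin{proof}
Let $r(\nu)$ be the number of steps to a right child on the path from the root to $\nu$, and let $r_i$ be its value on the $i$th leaf. It is sufficient to show that $\mu f\ne0$ for $\mu=\prod_ia_i^{j+r_i}$.

We have $\mu W(\tau)E_{0N}=T(u_1,\dots,u_N)$, where $u_i=a_i^{j+r_i}e_i$ has height $p-1-j-r_i$. In the rest of this proof, $v_\nu$ and $d(\nu)$ refer to these arguments. The mean value of the $r_i$ is $s/2$, and $\sigma=s/2$, so that
$$
\sum_iw_i\hgt u_i+p\sigma=p-1-j-\frac s2+\frac{sp}2=n .
$$
By Proposition~\ref{p-d}, if $\mu W(\tau)\ne0$, then \eqref{da} and \eqref{dc} are equalities at all nodes. By induction on the level $l$ of a node $\nu$ this gives
\begin{equation}\label{opt}
\tau(\nu)=\frac{l(p-1)}2-j-r(\nu),\qquad d(\nu)=\tau(\nu)+p-1 .
\end{equation}
So at most one timing contributes to $\mu f$.

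The first formula in \eqref{opt} does define an $n$-timing. Indeed, its values on level $1$ are at least $(p-1)/2-N^2>0$, they increase towards the root, and $\tau(o)=n-p+1$. We claim that for this timing, and every node $\nu$,
\begin{equation}\label{soc}
\delta^{p-1}v_\nu=\pm\prod_{i\in\nu}a_i^{p-1}\cdot e_\nu .
\end{equation}
Write $v_\nu=-g'g''$, where $g'$ and $g''$ are the two factors in \eqref{node}, and put $h'=(p+1)/2$ and $h''=(p-3)/2$. Then
$$
\delta^{h'}g'=\pm\prod_{i\in\nu'}a_i^{p-1}\cdot e_{\nu'},\qquad
\delta^{h''}g''=\pm\prod_{i\in\nu''}a_i^{p-1}\cdot e_{\nu''} .
$$
On level $1$ this follows from the definition of the $u_i$. On higher levels it is the induction hypothesis, since $\tau(\nu)-\tau(\nu')=(p-1)/2$ and $\tau(\nu)-\tau(\nu'')=(p+1)/2$. Both displayed elements are annihilated by $\delta$, and $h'+h''=p-1$. Hence by \eqref{leib}
$$
\delta^{p-1}(g'g'')=\binom{p-1}{h'}(\delta^{h'}g')(\delta^{h''}g'').
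$$
The binomial coefficient is $\pm1$ modulo $p$, which proves \eqref{soc}. For the root we obtain $\mu f=\pm(a_1\cdots a_N)^{p-1}\ne0$.
\end{proof}

\begin{lemma}\label{l-div}
The element $(a_1\cdots a_N)^j$ belongs to the ideal of $R$ generated by $\Delta$ and the $\rho_\nu$.
\end{lemma}

\begin{proof}
Let $S$ be the quotient of $R$ by the ideal generated by the $\rho_\nu$. By \eqref{rho}, in $S$ we have
$$
z_\nu=z_{\nu'}z_{\nu''}=-z_{\nu'}^2=-z_{\nu''}^2 .
$$
Hence $a_1\cdots a_N=z_o=-a_i^N$ for every $i$. Thus $S$ is a homomorphic image of the ring
$$
B=K[[\pi]][a_1,\dots,a_N]/(a_1^N-\pi,\dots,a_N^N-\pi),
$$
with $\pi\mapsto-a_1\cdots a_N$. It is sufficient to show that $\pi^j\in\Delta B$, where $\Delta$ is regarded as a polynomial in the $a_i$.

Let $E=K[\omega_1,\dots,\omega_N]/(\omega_1^N-1,\dots,\omega_N^N-1)$, which is a direct product of copies of $K$. The ring $B$ is free over $K[[\pi]]$ on the monomials $a^\alpha$ with $0\le\alpha_i<N$. Therefore the map $a_i\mapsto\omega_it$, $\pi\mapsto t^N$ embeds $B$ in the ring of Laurent series $E((t))$. The image consists of all series in the monomials $\omega^\alpha t^m$ such that
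$$
0\le\alpha_i<N,\qquad m\equiv|\alpha|\pmod N,\qquad m\ge|\alpha|,
$$
where $|\alpha|=\sum\alpha_i\le N(N-1)$. Let $\theta$ be the automorphism of $E((t))$ given by $t\mapsto\zeta t$, $\omega_i\mapsto\zeta^{-1}\omega_i$. We see that $B$ contains every $\theta$-invariant element of $t^{N(N-1)}E[[t]]$.

In each direct factor $K((t))$ of $E((t))$, the element $z_I=\prod_{i\in I}(1+\omega_it)-1$ is a polynomial in $t$ of degree exactly $|I|$. Hence each component of $\Delta$ is a non-zero polynomial of degree
$$
V=\sum_I|I|=N(N+1)(N+2)/6 .
$$
So $\Delta$ is invertible in $E((t))$, and $\pi^j\Delta^{-1}$ is a $\theta$-invariant element of $t^{Nj-V}E[[t]]$. Finally, $Nj-V\ge N(N-1)$, because $N^2-s\ge(N+1)(N+2)/6+N-1$ for all $s\ge1$. Thus $\pi^j\Delta^{-1}\in B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-key}]
If $\Delta f=0$, then $(a_1\cdots a_N)^jf=0$ by Lemmas~\ref{l-rho} and~\ref{l-div}. This contradicts Lemma~\ref{l-nz}.
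\end{proof}

To obtain exponent $p$ we use an elementary consequence of the Cayley--Hamilton theorem, which holds in any characteristic.

\begin{lemma}\label{l-ch}
Let $C$ be a commutative ring, and let $\xi_0,\dots,\xi_N\in C$ be such that $F=\prod_i(X-\xi_i)$ divides $X^p$ in $C[X]$. Let $\mathcal A(C)$ be the algebra of all upper triangular matrices over $C$ with diagonal $(g(\xi_0),\dots,g(\xi_N))$ for some $g\in XC[X]$. Then $a^p=0$ for all $a\in\mathcal A(C)$.
\end{lemma}

\begin{proof}
Write $X^p=FF_1$. The kernel of $C[X]/(X^p)\to C[X]/(F)$ is isomorphic to $C[X]/(F_1)$, and all three modules are free over $C$. Multiplication by $g$ has characteristic polynomial $Y^p$ on $C[X]/(X^p)$. On $C[X]/(F)$ it is triangular in the basis $1,\ X-\xi_0,\ (X-\xi_0)(X-\xi_1),\dots$, with characteristic polynomial $\prod_i(Y-g(\xi_i))$. The latter polynomial therefore divides $Y^p$. It is also the characteristic polynomial of $a$, whence $a^p=0$.
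\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-low}]
Put $\xi_i=b_i-1$, so that $\xi_i^p=0$. The remainder of $X^p$ on division by $\prod_i(X-\xi_i)$ has degree at most $N$ and vanishes at $\xi_0,\dots,\xi_N$. By Cramer's rule its coefficients are annihilated by the Vandermonde determinant, and hence by $\Delta$. Thus Lemma~\ref{l-ch} applies to the finite ring $\bar R=R/\operatorname{Ann}_R(\Delta)$, and $1+\mathcal A(\bar R)$ is a finite group of exponent $p$.

This group contains the images $\bar x,\bar y$ of $x,y$. The normal closure of $\bar y$ consists of unitriangular matrices of size $N+1$, so it has class at most $N$. By Proposition~\ref{p-key} the image of $f$ in $\bar R$ is non-zero. Hence $[\bar y,{}_n\bar x]\ne1$ for the number $n>p-1+sp/2-N^2$ given by \eqref{n}, and therefore for all smaller numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Suppose first that $p>80$, and choose the largest $s$ with $10\cdot8^s<p$. Then $s\ge1$, $s\ge\frac13\log_2(p/80)$, and $N^2<p/20$. Since $\frac16\log_240<0.89$, we obtain
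\begin{equation}\label{fin}
e(p)>n>p-1+\frac p6\log_2\frac p{80}-\frac p{20}>\frac p6\log_2\frac p2 .
\end{equation}
For $p<80$ it is sufficient to note that $e(p)\ge p-1>\frac p6\log_2\frac p2$. Here the first inequality is shown by the split extension of the additive group of $\mathbb F_p[X]/(X^{p-1})$ by a group of order $p$ whose generator acts as multiplication by $1+X$.
\end{proof}

\section{Nil algebras}

We lift the examples by means of a partial splitting algebra of the polynomial $X^p$. This is a classical construction, which gives the cohomology ring of a flag manifold; see, for example, \cite{lt}.

\begin{proof}[Proof of Theorem~\ref{t-nil}]
Now $n\ge160$ denotes the nil index, and $k$ is the ground field of characteristic $0$. Choose a prime $p$ with $n/2<p\le n$, and choose $N$ as in the proof of Theorem~\ref{t-main}.

Adjoin to $\mathbb Z$ a root $\xi_0$ of $X^p$, then a root $\xi_1$ of $X^p/(X-\xi_0)$, and so on up to $\xi_N$. At each step we take the quotient of a polynomial ring by a monic polynomial, so the resulting ring $C$ is a free $\mathbb Z$-module. By construction $\prod_i(X-\xi_i)$ divides $X^p$, and $C$ is universal with this property. In particular, there is a homomorphism $C\to\bar R$ taking $\xi_i$ to the image of $b_i-1$.

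The matrices $\operatorname{diag}(1+\xi_0,\dots,1+\xi_N)$ and $1+e_1+\dots+e_N$ belong to the group $1+\mathcal A(C)$ and are mapped to $\bar x$ and $\bar y$. By \eqref{fin}, the Engel length of this group is greater than $\frac p6\log_2\frac p2>\frac n{12}\log_2\frac n4$. Since $C$ embeds in $C\otimes_{\mathbb Z}k$, the same is true for the group $1+\mathcal A(C\otimes_{\mathbb Z}k)$. The $k$-algebra $\mathcal A(C\otimes_{\mathbb Z}k)$ satisfies $a^n=0$ by Lemma~\ref{l-ch}. This proves the lower bound.

Conversely, let $A$ be any $k$-algebra satisfying $a^n=0$. By Razmyslov's theorem \cite{raz}, $A^{n^2}=0$. Hence the subgroups $1+A^{2^i}$ form a normal series of $1+A$ of length at most $\lceil2\log_2n\rceil$, whose factors are the additive groups $A^{2^i}/A^{2^{i+1}}$. Commutation with $x=1+a$ acts on these factors as the linear map
$$
b\mapsto b^x-b=x^{-1}(ba-ab).
$$
Its $(2n-1)$st power is zero, since it takes $b$ to $x^{1-2n}$ times a linear combination of the products $a^iba^{2n-1-i}$. Thus $1+A$ has Engel length at most $(2n-1)\lceil2\log_2n\rceil$.
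\end{proof}

\end{document}
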